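\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\epsilon}
\newcommand{\lammax}{\lambda_{\max}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inrad}{inrad}
\DeclareMathOperator{\diag}{diag}

\title[Hessian degeneracy on slotted disks]
{An elementary proof of Hessian degeneracy for the torsion function on slotted disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liang, Luo and Wang studied the torsion function of smooth, simply connected domains $\Omega_{a,\eps}$ that exhaust the unit disk slit along $[-1,-a]\cup[a,1]$. They proved that, for $a$ above a threshold $a^*$ and small $\eps$, the origin is the unique global maximizer, and that the Hessian there degenerates as $\eps\to0$ and then $a\downarrow a^*$. We give a short proof that uses only the Poisson formula, the maximum principle and interior estimates for harmonic functions.

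The proof also yields the limiting Hessian explicitly and shows that $a^*=\sqrt2-1$. For every $a<\sqrt2-1$ and small $\eps$, there are at least two global maximizers and a disconnected superlevel set, so this threshold is sharp.
\end{abstract}

\maketitle

\section{Introduction and main results}

The torsion function of a bounded domain $\Omega\subset\R^2$ is the solution of
\begin{equation}\label{torsion}
\begin{cases}
-\Delta u=1&\text{in }\Omega,\\
\quad\;\;u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
When $\Omega$ is convex, $\sqrt u$ is concave and $u$ has a single maximizer, by a theorem of Makar-Limanov \cite{ML}. The eigenvalues of $D^2u$ add up to $-1$, so the shape of the level curves near the maximizer depends on how close the larger eigenvalue is to zero. For convex domains this is controlled by the following result.

\medskip
\noindent\textbf{Theorem A (Steinerberger \cite{Ste}).}
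\emph{There are constants $c_1,c_2>0$ such that, for every bounded convex $\Omega\subset\R^2$, the maximizer $z_0$ of the solution of \eqref{torsion} satisfies}
\[
\lammax\bigl(D^2u(z_0)\bigr)\le-c_1\exp\Bigl(-c_2\frac{\diam(\Omega)}{\inrad(\Omega)}\Bigr).
\]

Steinerberger asked whether the estimate survives on domains that are only simply connected, or only bounded. Chen and Luo \cite{CL} showed that it fails on domains with a small hole. Liang, Luo and Wang \cite{LLW} then showed that it fails on smooth simply connected domains, obtained by cutting two thin slots into a disk. Edwards, Lundberg and Ramachandran \cite{ELR} gave a different counterexample, a Neumann oval whose torsion function has an exactly degenerate maximum. The purpose of this paper is to give an elementary proof of the theorem of \cite{LLW}.

We recall its setting. Let $B$ be the open unit disk and, for $a\in(0,1)$, put
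\[
S_a:=\bigl((-1,-a]\cup[a,1)\bigr)\times\{0\},\qquad D_a:=B\setminus S_a .
\]
The domains are $\Omega_{a,\eps}=B\setminus\overline{T_{a,\eps}}$, $0<\eps<\eps_0(a)$, where the open set $T_{a,\eps}$ consists of the slots. They have the form
\begin{equation}\label{graph}
\Omega_{a,\eps}=\{(x,y):|y|<1,\ |x|<\rho_{a,\eps}(y)\},
\end{equation}
where $\rho_{a,\eps}$ is even and continuous on $[-1,1]$, smooth and positive on $(-1,1)$, and at most $\sqrt{1-y^2}$. The remaining hypotheses are:
\begin{enumerate}[label=(P\arabic*),ref=(P\arabic*)]
\item\label{P1} $\Omega_{a,\eps}$ is smooth, simply connected, nonconvex and symmetric in both axes;
\item\label{P2} $\Omega_{a,\eps}\subset D_a$;
\item\label{P3} $\overline{T_{a,\eps}}\to\overline{S_a}$ in the Hausdorff distance as $\eps\to0$;
\item\label{P4} the domains $\Omega_{a,\eps}$ increase as $\eps$ decreases, and their union is $D_a$;
\item\label{P5} $\Omega_{a,\eps}$ is star-shaped about the origin;
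\item\label{P6} $\Omega_{a,\eps}$ is convex in the $x$-direction.
\end{enumerate}
Our proofs use only \ref{P1}, \ref{P2} and \ref{P4}. The hypotheses persist when $\eps_0(a)$ is decreased, and, as in \cite{LLW}, the bound \eqref{ratio} below refers to a sufficiently small choice of $\eps_0(a)$.

Let $u_{a,\eps}$ be the torsion function of $\Omega_{a,\eps}$, and define
\begin{equation}\label{m}
\ell:=\frac12\Bigl(a+\frac1a\Bigr),\qquad
m(a):=\frac8\pi\int_0^1t^2\sqrt{\ell^2-t^2}\,dt .
\end{equation}
The following is \cite[Theorem 1.1]{LLW}, with the value of $a^*$ and of the inner limit added.

\begin{Thm}\label{main}
Let $a^*:=\sqrt2-1$. For each $a\in(a^*,1)$ there is $\eps(a)>0$ such that the origin is the unique global maximizer of $u_{a,\eps}$ whenever $0<\eps<\eps(a)$. The eigenvalue $\Lambda_\eps(a):=\lammax\bigl(D^2u_{a,\eps}(0)\bigr)$ satisfies
\begin{equation}\label{limits}
\lim_{\eps\to0}\Lambda_\eps(a)=m(a)-1,\qquad
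\lim_{a\downarrow a^*}\lim_{\eps\to0}\Lambda_\eps(a)=0 .
\end{equation}
Moreover,
\begin{equation}\label{ratio}
\frac{\diam(\Omega_{a,\eps})}{\inrad(\Omega_{a,\eps})}\le8
\qquad\text{for all }a\in(0,1),\ 0<\eps<\eps_0(a).
\end{equation}
\end{Thm}

\begin{Rem}
By \eqref{limits} and \eqref{ratio}, Theorem A fails on smooth simply connected domains. If only this consequence is wanted, a polynomial suffices. We use Saint-Venant's device of choosing the solution first, as Gladiali and Grossi \cite{GG} also do. Let $q:=12x^2+x^4-6x^2y^2+y^4$. Then $q<1$ for $x^2+y^2\le1/16$, while $q=1+12x^2-8x^2y^2\ge1$ on $\partial B$, and
\[
xq_x+yq_y=24x^2(1-y^2)+4x^4+4y^4>0\quad\text{in }\overline B\setminus\{0\}.
\]
Hence $B\cap\{q<1\}$ is a smooth star-shaped domain with $\diam/\inrad\le8$. Its torsion function $(1-q)/24$ has the origin as its only maximizer, with Hessian $\diag(-1,0)$. This example is not used below.
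\end{Rem}

Gladiali and Grossi \cite{GG} showed that a torsion function on a star-shaped domain may have superlevel sets that are not star-shaped. In \cite{LLW} this is shown to occur on $\Omega_{a,\eps}$ for $a$ below a second, unspecified threshold $b^*$. Our argument shows that one can take $b^*=a^*$.

\begin{Thm}\label{second}
Let $0<a<\sqrt2-1$. For all small $\eps>0$, the function $u_{a,\eps}$ has at least two global maximizers, and the set
$\mathcal L:=\{z\in\Omega_{a,\eps}:u_{a,\eps}(z)>u_{a,\eps}(0)\}$ is disconnected.
\end{Thm}

As in \cite{LLW}, we study the torsion function $u_a$ of $D_a$ and then perturb. There, $u_a$ is a weak solution, whose continuity comes from the Wiener criterion. The threshold is found from Mosco convergence and a blow-up analysis of a mixed boundary problem as $a\to0$. The maximizer is located by moving planes together with a Green representation by a limiting Radon measure.

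We work instead in the variable $\zeta=z^2$, in which the two slits become one. There $u_a$ is given by a Poisson integral, and its Hessian at the origin by one Fourier coefficient. A single reflection lemma in the $\zeta$-plane then gives
\[
u_a(z)\le u_a(0)+\frac{m(a)-1}{2}\,|z|^2\qquad\text{in }D_a,
\]
and this inequality is stable enough to pass directly to $\Omega_{a,\eps}$.

Several ingredients have precedents. Solving the torsion problem by conformal mapping is classical, and cracked shafts were treated already by Shepherd \cite{She}. The reflection lemma is an instance of the moving-plane comparison \cite{GNN}, which \cite[Lemma 2.4]{LLW} applies to $u_a$ in the $z$-plane. We apply it to the difference between $u_a$ and the torsion function of $B$. This difference is also used in \cite[Lemma 4.1]{LLW}, whose proof gives the displayed inequality on the $y$-axis in differentiated form. Concavity in the squared radius along the axis, which appears in Section \ref{sec:max}, was obtained for circular sectors by another method in \cite{HLWX}.

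Section \ref{sec:slit} constructs $u_a$ and compares it with $u_{a,\eps}$. Section \ref{sec:hess} computes its Hessian, and Section \ref{sec:max} proves the two theorems. Appendix \ref{app} gives a simple family satisfying all the hypotheses.

Throughout, $z=x+iy$, $\zeta=\xi+i\eta$, $s_+=\max\{s,0\}$, and $B_r$ is the open disk of radius $r$ about $0$. We fix $a\in(0,1)$ and write $m=m(a)$ and $I=[a^2,1]$. Constants $C$ depend only on $a$.

\section{The slit domain and convergence of the torsion functions}\label{sec:slit}

The function $K(\zeta):=(1+\zeta)^2/(4\zeta)$ is the Joukowski map up to an affine change. It maps $B$ conformally onto $\widehat\C\setminus[0,1]$, and
\[
K(0)=\infty,\qquad K(e^{i\theta})=\cos^2\tfrac\theta2,\qquad K(I)=[1,\ell^2].
\]
Let $P\in C(\overline B)$ be the Poisson integral of the boundary values
$\frac12\bigl(1-\ell^2\cos^2\frac\theta2\bigr)_+$. For $\zeta\in\overline B$, set
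\begin{equation}\label{h}
h(\zeta):=P(w),\qquad\text{where }w\in\overline B\text{ solves }K(w)=K(\zeta)/\ell^2 .
\end{equation}

\begin{Lem}\label{lem:h}
The function $h$ is continuous and nonnegative on $\overline B$, even in $\eta$, and harmonic in $B\setminus I$. It equals $0$ on $I$ and $(1-\xi)/4$ on $\partial B$. Consequently,
\begin{equation}\label{ua}
u_a(z):=h(z^2)-\frac{y^2}{2}
\end{equation}
is continuous on $\overline B$, even in $x$ and in $y$, and solves \eqref{torsion} in $D_a$.
\end{Lem}

\begin{proof}
The map $K:\overline B\to\widehat\C$ is a continuous surjection from a compact set. It identifies only the pairs $e^{\pm i\theta}$, at which $P$ takes equal values. So $P$ is a continuous function of $K$, and $h$ is well defined and continuous. It is nonnegative and even in $\eta$ because $P$ is.

If $\zeta\in B\setminus I$, then $K(\zeta)\notin[0,\ell^2]$. Hence $w\in B$ depends holomorphically on $\zeta$, and $h$ is harmonic there. If $\zeta\in I\cup\partial B$, then $|w|=1$ and $h(\zeta)=\frac12(1-K(\zeta))_+$, which gives the stated values. Finally, $z\in D_a$ exactly when $z^2\in B\setminus I$, and $(1-\operatorname{Re}z^2)/4=y^2/2$ on $\partial B$.
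\end{proof}

\begin{Lem}\label{lem:conv}
Let $v_\eps:=u_a-u_{a,\eps}$. There are numbers $\delta_\eps\to0$ such that, for small $\eps$,
\[
|D^2v_\eps(0)|\le C\delta_\eps,\qquad
|v_\eps(z)-v_\eps(0)|\le C\delta_\eps|z|^2\quad\text{for all }z\in\Omega_{a,\eps}.
\]
\end{Lem}

\begin{proof}
By \ref{P4}, each compact subset of $D_a$ lies in $\Omega_{a,\eps}$ for small $\eps$. This applies to $\overline{B_{a/2}}$ and to $\{|u_a|\ge\tau\}$ for every $\tau>0$. Hence $\delta_\eps:=\max_{\partial\Omega_{a,\eps}}|u_a|\to0$.

The function $v_\eps$ is harmonic in $\Omega_{a,\eps}$, so $|v_\eps|\le\delta_\eps$ by the maximum principle. The interior estimates for harmonic functions give $|D^2v_\eps|\le C\delta_\eps$ in $B_{a/4}$. Since $\nabla v_\eps(0)=0$ by symmetry, Taylor's formula proves the second inequality in $B_{a/4}$. Outside $B_{a/4}$, its left side is at most $2\delta_\eps\le32a^{-2}\delta_\eps|z|^2$.
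\end{proof}

\section{Signature of the Hessian at the origin}\label{sec:hess}

\begin{Prop}\label{prop:hess}
We have $h_\xi(0)=-m/2$ and
\[
D^2u_a(0)=\diag(-m,\,m-1).
\]
The function $m(a)$ is continuous, strictly decreasing and greater than $1/2$ on $(0,1)$, and $m(\sqrt2-1)=1$. In particular, $\lammax\bigl(D^2u_a(0)\bigr)=m-1$.
\end{Prop}

\begin{proof}
Define $\theta_0\in(0,\pi)$ by $\ell\cos(\theta_0/2)=1$. Near $\zeta=0$, \eqref{h} gives $w=\ell^2\zeta+O(\zeta^2)$. The $\xi$-derivative of $P$ at $0$ is the first cosine coefficient of its boundary values. Therefore
\[
h_\xi(0)=\frac{\ell^2}{\pi}\int_{\theta_0}^{\pi}\Bigl(1-\ell^2\cos^2\frac\theta2\Bigr)\cos\theta\,d\theta
=-\frac{\ell^4}{2\pi}\int_{\theta_0}^{\pi}\sin^2\theta\,d\theta=-\frac m2,
\]
where we integrated by parts and then substituted $t=\ell\cos(\theta/2)$. Since $h_\eta(0)=0$, \eqref{ua} yields
\[
u_a(z)=u_a(0)-\frac m2(x^2-y^2)-\frac{y^2}{2}+O(|z|^4),
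\]
which gives the Hessian.

By \eqref{m}, $m$ is continuous and strictly increasing in $\ell$, and tends to $1/2$ as $\ell\downarrow1$. Also $\ell>1$ is strictly decreasing in $a$. If $a=\sqrt2-1$, then $\ell=\sqrt2$ and $\theta_0=\pi/2$, so $m=\frac4\pi\int_{\pi/2}^\pi\sin^2\theta\,d\theta=1$.
\end{proof}

\section{Global maximizer and proofs of Theorems \ref{main} and \ref{second}}\label{sec:max}

Set $V(\zeta):=h(\zeta)-(1-\xi)/4$, so that
\begin{equation}\label{V}
u_a(z)=\frac{1-|z|^2}{4}+V(z^2),\qquad V_\xi(0)=\frac14-\frac m2 .
\end{equation}
Since $h\ge0$ and $h=0$ on $I$, the sub-mean-value inequality for $h$ holds trivially at points of $I\cap B$. Thus $V$ is subharmonic in $B$ and harmonic in $B\setminus I$. It vanishes on $\partial B$, and hence $V\le0$.

\begin{Lem}\label{lem:refl}
If $p,q\in B$ satisfy $|q-t|\le|p-t|$ for all $t\in[0,1]$, then $V(q)\le V(p)$.
\end{Lem}

\begin{proof}
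Assume $p\ne q$. Let $\Pi$ be the open half-plane of points closer to $p$ than to $q$, and let $R$ be the reflection in $\partial\Pi$. By hypothesis, $\Pi$ does not meet $[0,1]$. So $V$ is harmonic in $B\cap\Pi$, and $|R\zeta|\le|\zeta|$ on $\overline\Pi$ because $0\notin\Pi$.

Hence $V\circ R-V$ is subharmonic in $B\cap\Pi$ and continuous on its closure. On the straight part of the boundary it vanishes, and on the circular part it equals $V\circ R\le0$. By the maximum principle it is nonpositive at $p$, and $Rp=q$.
\end{proof}

\begin{Prop}\label{prop:quad}
For all $z\in B$ and $x\in(-a,a)$,
\begin{equation}\label{quad}
u_a(z)\le u_a(0)+\frac{m-1}{2}\,|z|^2,\qquad
u_a(x)\le u_a(0)-\frac m2\,x^2 .
\end{equation}
\end{Prop}

\begin{proof}
Let $-1<\xi<a^2$. Lemma \ref{lem:refl} gives $V(\xi)\le V(\xi+i\eta)$ for all small $|\eta|$. As $V$ is harmonic near $\xi$, it follows that $V_{\xi\xi}(\xi)=-V_{\eta\eta}(\xi)\le0$. So $V$ is concave on $(-1,a^2)$ and lies below its tangent at $0$:
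\begin{equation}\label{tangent}
V(\xi)\le V(0)+\Bigl(\frac14-\frac m2\Bigr)\xi\qquad(-1<\xi<a^2).
\end{equation}
Taking $\xi=x^2$ and using \eqref{V} proves the second inequality.

Next, $|\zeta-t|\le|\zeta|+t$ for $t\ge0$. So Lemma \ref{lem:refl} with $p=-|\zeta|$, followed by \eqref{tangent}, gives
\[
V(\zeta)\le V(-|\zeta|)\le V(0)+\Bigl(\frac m2-\frac14\Bigr)|\zeta|\qquad(\zeta\in B).
\]
Taking $\zeta=z^2$ and using \eqref{V} proves the first.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $a\in(a^*,1)$, so that $m<1$ by Proposition \ref{prop:hess}. Lemma \ref{lem:conv} and \eqref{quad} give
\[
u_{a,\eps}(z)-u_{a,\eps}(0)\le\Bigl(\frac{m-1}{2}+C\delta_\eps\Bigr)|z|^2
\qquad\text{for all }z\in\Omega_{a,\eps}.
\]
For small $\eps$ the coefficient is negative, so the origin is the unique global maximizer. Lemma \ref{lem:conv} also gives $D^2u_{a,\eps}(0)\to D^2u_a(0)$, and \eqref{limits} follows from Proposition \ref{prop:hess}.

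Finally, for every $a\in(0,1)$, the closed disk $\{|z-i/2|\le1/4\}$ is a compact subset of $D_a$. By \ref{P4} it lies in $\Omega_{a,\eps}$ for all $\eps<\eps_0(a)$, once $\eps_0(a)$ is small enough. Since $\diam(\Omega_{a,\eps})\le2$, we obtain \eqref{ratio}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{second}]
Now $m>1$. For small $\eps$, Lemma \ref{lem:conv} and Proposition \ref{prop:hess} give $\partial_{yy}u_{a,\eps}(0)>0$. Since $\nabla u_{a,\eps}(0)=0$, the set $\mathcal L$ meets both $\{y>0\}$ and $\{y<0\}$. By Lemma \ref{lem:conv} and the second inequality in \eqref{quad}, $\mathcal L$ misses the $x$-axis once $C\delta_\eps\le m/2$. Hence $\mathcal L$ is disconnected. Any global maximizer lies in $\mathcal L$, so its mirror image in the $x$-axis is a second one.
\end{proof}

\appendix
\section{An explicit family satisfying the hypotheses}\label{app}

One such family is constructed in \cite[Appendix A]{LLW}. Polar coordinates give another that is quicker to check. Let $\chi\in C^\infty(\R)$ be even and nonincreasing on $[0,\infty)$, with $\chi(0)=1$ and $\chi=0$ outside $(-1,1)$. For $0<\eps<\eps_0(a):=\frac12\sqrt{1-a^2}$, set
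\begin{gather*}
r_\eps(\theta):=1-(1-a)\,\chi\Bigl(\frac{\sin\theta}{\eps}\Bigr),\\
\Omega_{a,\eps}:=\{re^{i\theta}:0\le r<r_\eps(\theta)\},\qquad
T_{a,\eps}:=\{re^{i\theta}:r_\eps(\theta)<r<1\}.
\end{gather*}
The domain is smooth, symmetric in both axes and star-shaped, hence simply connected. Its closure contains the points $\sqrt{1-\eps^2}\pm i\eps$ but not their midpoint $\sqrt{1-\eps^2}>a$, so it is not convex. This gives \ref{P1} and \ref{P5}.

The radius $r_\eps(\theta)\in[a,1]$ is nonincreasing in $\eps$. It equals $a$ when $\sin\theta=0$ and $1$ when $|\sin\theta|\ge\eps$. This gives \ref{P2} and \ref{P4}, and also \ref{P3}, since
\[
\overline{S_a}\subset\overline{T_{a,\eps}}\subset\{re^{i\theta}:a\le r\le1,\ |\sin\theta|\le\eps\}.
\]
For $|\theta|<\pi/2$ we have $r_\eps'\sin\theta\ge0$, and so $(r_\eps\sin\theta)'>0$. The right half of the boundary is therefore a smooth graph over $-1<y<1$, which gives \eqref{graph} and \ref{P6}. Finally, $\sin\theta>1/2>\eps$ on the disk $\{|z-i/2|\le1/4\}$, so \eqref{ratio} holds with this $\eps_0(a)$.

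\end{document}
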